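\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Poi}{Poisson}

\title{Optimal Differentially Private Ranking\\ with Many Comparisons per Individual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

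\begin{abstract}
Cai, Chakraborty and Wang found the optimal rates for ranking $n$ items under individual differential privacy when each individual reports a constant number $L$ of pairwise comparisons. They asked what happens without that assumption, and whether approximate privacy can be cheaper than pure privacy. We answer both questions with bounds that match up to constant factors. For exact top-$k$ recovery we obtain a necessary and sufficient condition for all $n$, $k$, $\eps\le1$ and $\delta$, with arbitrary and unequal numbers of comparisons per individual. For estimating all scores within $\alpha$, with any common $L$ and with $\delta$ small, the optimal number of individuals is of order
\[
\frac{n\log n}{L\alpha^2}+\frac{n}{\eps\alpha\sqrt L}+\frac{n\log n}{\eps\alpha L}+\frac{\min\{n\log(1/\alpha),\,\log(1+\eps/\delta)\}}{\eps}.
\]
Once $L$ exceeds the order of $\log n$, approximate privacy can be strictly cheaper than pure privacy. Under approximate privacy, ranking can also be exponentially cheaper than estimation. The upper bounds are information-theoretic: the algorithms do not run in polynomial time in general.
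\end{abstract}
\noindent{\bf Keywords:} differential privacy, user-level privacy, ranking, Bradley--Terry--Luce model, minimax optimality

\section{Introduction}

People who supply pairwise comparisons seldom supply just one. A survey respondent may judge every pair on a list, and a user of a recommendation service may accumulate thousands of choices. The natural unit of privacy is then a person's whole record. A longer record carries more information about the items, but it also gives its owner more influence on the result, and differential privacy (DP) \cite{dmns} limits that influence.

Cai, Chakraborty and Wang \cite{ccw} studied this problem under the name \emph{individual DP}. In their model, each of $m$ individuals reports $L$ comparisons among $n$ items. For constant $L$ they showed that
\begin{equation}\label{eq:old}
\sqrt{\frac{n\log n}{m}}+\frac{n\log n}{m\eps}
\end{equation}
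is both the optimal entrywise estimation error and the smallest score gap that permits top-$k$ recovery. Their noise is proportional to $L$, so longer records do not reduce the second term. They left open the removal of the assumption that $L$ is fixed and known. They also asked when $(\eps,\delta)$-DP costs less than $(\eps,0)$-DP. This paper addresses both questions.

\subsection{Main Results and Our Contribution}

Write $\Lambda=\log(1+\eps/\delta)$, with $\Lambda=\infty$ when $\delta=0$.

{\bf Optimal ranking for arbitrary record lengths}. Theorems \ref{thm:rank-upper} and \ref{thm:rank-lower} identify one explicit quantity that decides, up to a constant factor, whether the top $k$ items can be recovered privately. The lengths $L_1,\dots,L_m$ are arbitrary and need not be known in advance, and $\delta\in[0,1]$ is unrestricted. Suppose that all lengths equal $L$, that $k\le n/2$, and that $\delta\le\eps/n$. Then the optimal number of individuals at score gap $\Delta$ is of order
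\begin{equation}\label{eq:mk}
m_k(\Delta)=\frac{n\log n}{L\Delta^2}+\frac1{\eps\Delta}\sqrt{\frac{nH\log(en/H)}{L}}+\frac{n\log n}{\eps\Delta L}+\frac H\eps,
\qquad H=\min\Big\{k\log\frac{en}k,\ \Lambda\Big\}.
\end{equation}
Unlike \eqref{eq:old}, this depends on $k$ and on $\delta$.

{\bf Optimal entrywise estimation for every $L$}. For $\delta\le\eps^2/(400\min\{m,n\})$, Theorems \ref{thm:est-upper} and \ref{thm:est-lower} show that the optimal number of individuals for entrywise error $\alpha$ is of order
\begin{equation}\label{eq:mstar}
m^*(\alpha)=\frac{n\log n}{L\alpha^2}+\frac{n}{\eps\alpha\sqrt L}+\frac{n\log n}{\eps\alpha L}+\frac{\min\{n\log(1/\alpha),\Lambda\}}{\eps}.
\end{equation}
This holds in both the parametric and the nonparametric model. When $m$ exceeds a constant multiple of the last term, the optimal error is of order
\begin{equation}\label{eq:rate}
\sqrt{\frac{n\log n}{mL}}+\frac{n}{m\eps\sqrt L}+\frac{n\log n}{m\eps L}.
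\end{equation}
The privacy term of \eqref{eq:old} is thus divided by $\min\{L,\sqrt L\log n\}$. The middle term of \eqref{eq:rate} contains neither a power of $\log n$ nor a power of $\log(1/\delta)$. For constant $L$ we recover \eqref{eq:old} without two assumptions made for the parametric estimator in \cite{ccw}: that $\eps\gtrsim(\log n)^{-1/2}$, and that the link function is log-concave.

{\bf Pure versus approximate privacy}. For $L\lesssim\log n$, the orders of \eqref{eq:mk} and \eqref{eq:mstar} do not depend on $\delta$ in the stated ranges. For larger $L$ they can. For example, take $L=n$, $k=\lfloor n/2\rfloor$, $\eps=1$, and constant $\Delta$ and $\alpha$. The optimal numbers of individuals then have the following orders.
\begin{center}
\begin{tabular}{lcc}
 & $\delta=n^{-2}$ & $\delta=0$\\ \hline
top-$k$ recovery & $\log n$ & $n$\\
entrywise estimation & $\sqrt n$ & $n$
\end{tabular}
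\end{center}
In particular, the equivalence between ranking and estimation found in \cite{ccw} does not extend to long records.

\subsection{Related Work}

Without privacy, optimal top-$k$ recovery and entrywise estimation were established by Shah and Wainwright \cite{sw} and Chen, Fan, Ma and Wang \cite{cfmw}. The closest private result is \cite{ccw}. Xia and Gu \cite{xg} extend its analysis of edge DP, which protects a single comparison, and develop inference in that setting. Xu, Sun and Cheng \cite{xsc} treat locally privatized comparisons.

Individual DP is also called user-level or person-level DP. A privacy cost that decays like $L^{-1/2}$ is familiar from work on discrete distributions and means \cite{liu,levy,emn,gkkmmz,agarwal,lowy}, where the bounds mainly concern $\ell_1$ or $\ell_2$ error and are typically sharp up to logarithms. Kamath et al.\ \cite{kmmmu} give recent optimal and efficient algorithms for learning discrete distributions. One of our initial estimates is an $\ell_1$ estimate of a discrete distribution, and we claim no novelty for its rate. Gupta, Guzm\'an and Ullah \cite{ggu} obtain user-level bounds for product distributions in an infinity norm, tight up to logarithmic factors. Unequal record lengths were studied for a one-dimensional mean in \cite{cfmt}. For item-level support recovery in linear regression, Gu and Cai \cite{gc} found sharp $\delta$-dependent thresholds by optimizing the number of exchanged coordinates. The dependence on $k$ and $\delta$ in \eqref{eq:mk} has the same origin.

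We build on several known techniques. Proposition \ref{prop:select} is a variant of the restricted exponential mechanism of \cite{brown}, which combines \cite{mt} with propose-test-release \cite{dl}. Scoring a candidate by pairwise contests comes from private hypothesis selection \cite{bksw}. Removing logarithms from an $\ell_\infty$ bound by sparse corrections goes back to \cite{su,gkm}, and doing so by nearly bounded noise goes back to \cite{dk}. Deleting users until all subsamples agree is an idea from \cite{gkkmmz}. Our lower bounds adapt coupling arguments \cite{asz,ckmsu} and fingerprinting \cite{buv,cwz}.

\subsection{Organization}

Section \ref{sec:rank} sets up the model and treats top-$k$ recovery. Section \ref{sec:est} treats entrywise estimation. Section \ref{sec:disc} states what remains open. All proofs are in the appendices.

\subsection{Notation}

Let $[n]=\{1,\dots,n\}$, $a\wedge b=\min\{a,b\}$ and $\sign(0)=0$. For $x\in\R^n$ and $A\subseteq[n]$, put $x(A)=\sum_{i\in A}x_i$. Positive constants $c,C$ may change between occurrences. They, and the constants in $\lesssim$ and $\asymp$, depend at most on the parameter $\kappa$ in \eqref{eq:link}. Throughout, $n\ge2$, $0<\eps\le1$, $0\le\delta\le1$, and
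\[
h(s)=s\log(en/s),\qquad q(\gamma,\nu)=\min\{1,\ \gamma\nu,\ \gamma\sqrt\nu\}.
\]
The function $h$ is increasing on $[1,n]$, and at most $e^{h(s)}$ subsets of $[n]$ have size at most $s$.

\section{Optimal Ranking under Individual Differential Privacy}\label{sec:rank}

\subsection{Problem Formulation}

{\bf The data}. Let $\rho\in[0,1]^{n\times n}$ satisfy $\rho_{ij}+\rho_{ji}=1$. Individual $u\in[m]$ reports $L_u\ge1$ comparisons. Each comparison concerns a uniformly random pair $\{i,j\}$ of distinct items and is won by $i$ with probability $\rho_{ij}$. All comparisons are independent. With $L_u\equiv L$ this is the model of \cite[Section 3]{ccw}.

The score of item $i$ is $\tau_i=n^{-1}\sum_j\rho_{ij}$, the ordered scores are $\tau_{(1)}\ge\dots\ge\tau_{(n)}$, and $\mathcal S_k$ is the set of the $k$ best items. We also use
\[
\mu_i=\frac1{n-1}\sum_{j\ne i}\rho_{ij}\in[0,1],\qquad\text{so that}\qquad\tau_i=\frac{(n-1)\mu_i+1/2}n.
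\]
A given comparison is won by $i$ with probability $2\mu_i/n$. The vector of win counts in record $u$ is $X_u\in\Z^n$.

{\bf The parametric model}. Here $\rho_{ij}=F(\theta_i-\theta_j)$, with $\theta$ in $\Theta=\{\theta:\|\theta\|_\infty\le1,\ \sum_i\theta_i=0\}$. The known link $F:\R\to[0,1]$ satisfies
\begin{equation}\label{eq:link}
F(x)=1-F(-x),\qquad 1/\kappa\le F'(x)\le\kappa\quad\text{for }|x|\le2.
\end{equation}
This covers the logistic (Bradley--Terry--Luce) link and the probit link.

{\bf Individual DP}. Two data sets are adjacent if they differ in one individual's record. An algorithm $\M$ is $(\eps,\delta)$-DP if $\Pro(\M(X)\in B)\le e^\eps\Pro(\M(X')\in B)+\delta$ for all adjacent $X,X'$ and all events $B$. This is required for all data sets, not only for those drawn from the model.

\subsection{The Algorithm for Top-$k$ Recovery}

Our algorithms repeatedly choose a point of small loss. Let $\pi$ be a measure on a space of candidates. Let $\ell_X(y)\ge0$ be a loss that changes by at most $1$ between adjacent data sets.

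\begin{proposition}\label{prop:select}
Suppose either that $t=\infty$ and $\pi$ is finite, or that $24\Lambda/\eps\le t<\infty$. There is an $(\eps,\delta)$-DP algorithm $\textsc{Select}(\pi,\ell,t)$, which is $(\eps,0)$-DP when $t=\infty$, with the following property. Let $X$ satisfy $0<\pi\{\ell_X=0\}<\infty$ and, if $t<\infty$,
\begin{equation}\label{eq:growth}
\pi\{\ell_X<2t\}\le e^{\eps t/12}\,\pi\{\ell_X=0\}.
\end{equation}
Then the output $Y$ is a candidate, and for every event $B$,
\begin{equation}\label{eq:select}
\Pro(Y\in B)\le\frac1{\pi\{\ell_X=0\}}\int_{B\cap\{\ell_X<t\}}e^{-\eps\ell_X/3}\,d\pi.
\end{equation}
\end{proposition}

Fix $k\in[n-1]$ and a gap $\Delta\in(0,1]$. For $1\le s\le k\wedge(n-k)$ define
\[
K_u(s)=\frac{\Delta^2sL_u}n,\qquad q_u(s)=q\Big(\Delta,\frac{sL_u}n\Big),\qquad H(s)=h(s)\wedge\Lambda.
\]
When $s$ items are exchanged across a gap $\Delta$, the law of record $u$ moves by about $K_u(s)$ in divergence and by about $q_u(s)$ in total variation. The quantity that governs recovery is
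\begin{equation}\label{eq:J}
J=\min_{1\le s\le k\wedge(n-k)}J_s,\qquad J_s=\sum_{u=1}^m\min\Big\{\frac{K_u(s)}{h(s)},\ \frac{\eps q_u(s)}{H(s)}\Big\}.
\end{equation}

Algorithm \ref{alg:rank} lets each individual cast one vote in every contest between two sets. The vote is bounded whatever the length of the record, and it becomes more reliable as the record grows.

\begin{algorithm}[ht]
\caption{Private top-$k$ recovery by weighted votes}\label{alg:rank}
{\bf Input}: the records, $k$, $\Delta$, $\eps$, $\delta$.
\begin{algorithmic}[1]
\State Set $w_u(0)=0$ and $w_u(s)=\min\big\{1,\ K_u(s)H(s)/(\eps q_u(s)h(s))\big\}$ for $s\ge1$.
\State For each $k$-subset $S$ of $[n]$, compute
\[
\ell_X(S)=\frac12\max_{|S'|=k}\ \sum_{u=1}^mw_u(|S'\setminus S|)\,\sign\big(X_u(S')-X_u(S)\big).
\]
\State Run $\textsc{Select}$ with counting measure, this loss, and $t=36\Lambda/\eps$.
\end{algorithmic}
{\bf Output}: the selected set $\widehat{\mathcal S}_k$.
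\end{algorithm}

\begin{theorem}\label{thm:rank-upper}
Algorithm \ref{alg:rank} is $(\eps,\delta)$-DP. There is a universal constant $C$ such that, if $J\ge C$, then $\Pro(\widehat{\mathcal S}_k\ne\mathcal S_k)\le n^{-5}$ for every $\rho$ with $\tau_{(k)}-\tau_{(k+1)}\ge\Delta$.
\end{theorem}

The weight $w_u$ is computed from record $u$ alone. Hence the privacy guarantee also covers the length of each record.

\subsection{The Lower Bound for Top-$k$ Recovery}

Matching \eqref{eq:J} requires controlling some individuals through privacy and the others through their statistical information. Let $D_2(P\|Q)=\log\int(dP/dQ)^2\,dQ$.

\begin{proposition}\label{prop:test}
Let $P^j=\bigotimes_uP^j_u$, $j=0,\dots,N$, be laws of the data, with $N\ge1$, and let $U\subseteq[m]$. Suppose that for all $j$,
\[
\sum_{u\in U}\TV(P^j_u,P^0_u)\le D,\qquad\sum_{u\notin U}D_2(P^j_u\|P^0_u)\le K.
\]
If an $(\eps,\delta)$-DP algorithm outputs $j$ with probability at least $0.9$ under each $P^j$, then $\eps D\ge\Lambda/100$ or $20\eps D+K\ge\log(4N)$.
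\end{proposition}

\begin{theorem}\label{thm:rank-lower}
Let $\Delta\le1/(2\kappa)$. There is $c>0$ such that, if $J\le c$, every $(\eps,\delta)$-DP algorithm has $\Pro(\widehat{\mathcal S}_k\ne\mathcal S_k)>1/10$ for some $\rho$ in the parametric model with $\tau_{(k)}-\tau_{(k+1)}=\Delta$.
\end{theorem}

\begin{corollary}\label{cor:equal}
Let $L_u\equiv L$, $k\le n/2$, $\delta\le\eps/n$ and $\Delta\le1/(2\kappa)$. Then $J\asymp m/m_k(\Delta)$. Consequently, the optimal number of individuals for top-$k$ recovery is of order \eqref{eq:mk}.
\end{corollary}

\section{Optimal Entrywise Estimation under Individual Differential Privacy}\label{sec:est}

In this section $L_u\equiv L$, with $L\ge1$ arbitrary. For a sufficiently small constant $\alpha_0=\alpha_0(\kappa)$, we assume
\begin{equation}\label{eq:range}
0<\alpha\le\alpha_0,\qquad 0\le\delta\le\frac{\eps^2}{400(m\wedge n)}.
\end{equation}
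For large $n$, this includes the parameter range $\eps\gtrsim(\log n)^{-1/2}$, $\delta\lesssim n^{-1-\omega}$ of \cite[Section 3.2]{ccw}.

\subsection{The Algorithm for Entrywise Estimation}

We first control averages of errors over large sets, and then shrink the sets to single items. Put
\[
\|x\|_{(s)}=\frac1s\max_{|A|\le s}|x(A)|,\qquad\lambda=\frac{2L}n,\qquad s_*=\max\{1,\lfloor1/\lambda\rfloor\},\qquad m_0=\lfloor m/20\rfloor.
\]
The norm $\|x\|_{(s)}$ is nonincreasing in $s$. It satisfies $\|x\|_{(1)}=\|x\|_\infty$ and $\|x\|_1\le2n\|x\|_{(n)}$.

\begin{algorithm}[ht]
\caption{Private entrywise estimation}\label{alg:est}
{\bf Input}: the records, $\alpha$, $\eps$, $\delta$.
\begin{algorithmic}[1]
\State Form four batches of $m_0$ blocks, each block having independent $\Poi(\lambda\mu_i)$ win counts (Appendix \ref{app:prelim}).
\State On batch 1, compute an initial estimate of $\mu$ (Appendix \ref{app:init}).
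\State On batch 2, apply successively sparser corrections (Appendix \ref{app:sharpen}).
\State If $s_*\ge2$, find the remaining inaccurate items on batch 3 and re-estimate them on batch 4 (Appendix \ref{app:screen}).
\State From the result $\widehat\mu$, set $\widehat\tau_i=((n-1)\widehat\mu_i+1/2)/n$ and $\widehat\theta\in\arg\min_{\theta\in\Theta}\|\tau(\theta)-\widehat\tau\|_\infty$.
\end{algorithmic}
{\bf Output}: $\widehat\tau$ and, in the parametric model, $\widehat\theta$.
\end{algorithm}

The next three propositions describe lines 2--4 on batches with exactly Poisson counts. They assume \eqref{eq:range} and $m\ge Cm^*(\alpha)$. Here $C_1$ is a large universal constant, and $C$ is sufficiently large in terms of $C_1$. Each step is $(\eps,\delta)$-DP with respect to its blocks, and each conclusion fails with probability at most $(m\wedge n)^{-5}/4$.

\begin{proposition}\label{prop:init}
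The initial estimate $y$ satisfies $\|y-\mu\|_{(s_0)}\lesssim\alpha$. The integer $s_0\in[n]$ is determined by public parameters, and either $s_0=1$ or $\eps m_0\ge C_1n^{1/4}s_0^{3/4}$.
\end{proposition}

When $\eps m\ll n$, no fixed net of the parameter space is small enough for the exponential mechanism. The usual remedy, Gaussian noise, costs factors of $\sqrt{\log(1/\delta)}$ and $\sqrt{\log n}$. We avoid both by sampling a point that is a plausible noisy mean of every half of the data at once.

\begin{proposition}\label{prop:sharpen}
Given $y$ and $s_0$ as in Proposition \ref{prop:init}, the corrections produce $y'$ with $\|y'-\mu\|_{(s_*)}\lesssim\alpha$.
\end{proposition}

\begin{proposition}\label{prop:screen}
Let $s_*\ge2$. Given $y'$ as in Proposition \ref{prop:sharpen}, line 4 produces $\widehat\mu$ with $\|\widehat\mu-\mu\|_\infty\lesssim\alpha$.
\end{proposition}

\begin{theorem}\label{thm:est-upper}
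Assume \eqref{eq:range} and $m\ge Cm^*(\alpha)$ for a sufficiently large constant $C$. Algorithm \ref{alg:est}, run with a small constant multiple of $\alpha$, is $(\eps,\delta)$-DP. For every $\rho$, with probability at least $1-(m\wedge n)^{-5}$,
\[
\|\widehat\tau-\tau\|_\infty\le\alpha,\qquad\text{and in the parametric model also}\qquad\|\widehat\theta-\theta\|_\infty\le\alpha.
\]
\end{theorem}

On the same event, sorting $\widehat\tau$ gives the full ranking whenever all consecutive gaps exceed $2\alpha$.

\subsection{The Lower Bound for Entrywise Estimation}

Three of the four terms of $m^*(\alpha)$ come from Proposition \ref{prop:test}. The term $n/(\eps\alpha\sqrt L)$ cannot in general be obtained from ranking, as the table in the introduction shows. We prove it by a fingerprinting argument that uses a finite shift of the parameter in place of the score function.

\begin{proposition}\label{prop:finger}
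There is $c>0$ with the following property. Assume \eqref{eq:range} and $m\eps^2\le cn$. If an $(\eps,\delta)$-DP estimator has $\Pro(\|\widehat\theta-\theta\|_\infty\le\alpha)\ge0.9$ for every $\theta\in\Theta$, then $m\ge cn/(\eps\alpha\sqrt L)$.
\end{proposition}

\begin{theorem}\label{thm:est-lower}
Assume \eqref{eq:range} and $m\le cm^*(\alpha)$ for a sufficiently small constant $c$. Every $(\eps,\delta)$-DP estimator $\widehat\theta$ has $\Pro(\|\widehat\theta-\theta\|_\infty>\alpha)>1/10$ for some $\theta\in\Theta$. The same holds for estimators of $\tau$, already within the parametric model.
\end{theorem}

\begin{remark}
Let $r$ denote \eqref{eq:rate}. If $r\le c$ and $m\eps\ge C\min\{n\log(1/r),\Lambda\}$, the two theorems show that the minimax error at confidence $0.9$ is of order $r$. If $m\eps\le c(n\wedge\Lambda)$, even the constant accuracy $\alpha_0$ is impossible, however long the records are. For estimation, then, $\delta$ affects only this minimum number of individuals and not the rate attained above it.
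\end{remark}

\section{Discussion}\label{sec:disc}

We have determined the cost of individual DP for exact top-$k$ recovery and for entrywise estimation when records may have any length. The results leave the following questions open.

{\bf Computation}. Our losses maximize over exponentially many sets, and \textsc{Select} uses an exact distance between data sets. We do not know which of the optimal rates can be reached in polynomial time. The noisy counts of \cite{ccw} are efficient, and they are optimal for constant $L$.

{\bf Estimation with unequal lengths or large $\delta$}. The ranking theorems allow unequal lengths and every $\delta$. The estimation theorems need a common length and \eqref{eq:range}. With unequal lengths, many values of $s$ may be critical at once, and the errors of successive corrections need not be summable.

{\bf Approximate recovery}. Theorem \ref{thm:est-upper} gives a sufficient condition for top-$k$ recovery within a Hamming tolerance, a problem also considered in \cite{sw,ccw}. We have not determined the sharp dependence on the tolerance when $L$ grows.

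\appendix

\section{Omitted Proofs in Section \ref{sec:rank}}

\subsection{Proof of Proposition \ref{prop:select}}

Put $\eps'=\eps/3$ and $\delta'=\delta/3$. If $t=\infty$, sample from the density proportional to $e^{-\eps'\ell_X}$. This is the exponential mechanism. It is $(2\eps',0)$-DP and satisfies \eqref{eq:select}.

Now let $t<\infty$. Put $g_X=(e^{\eps'(t-\ell_X)}-1)_+$ and $Z_X=\int g_X\,d\pi$. Call $X$ \emph{safe} if
\[
0<Z_X<\infty\qquad\text{and}\qquad(e^{\eps'}-1)\,\pi\{\ell_X<t\}\le\delta'Z_X.
\]
For safe $X$, let $Q_X$ have density $g_X/Z_X$. For adjacent data sets,
\[
g_X\le e^{\eps'}g_{X'}+(e^{\eps'}-1)\1\{\ell_X<t\}.
\]
If both are safe, this inequality and its mirror image give $Q_X(B)\le e^{\eps'}(Z_{X'}/Z_X)Q_{X'}(B)+\delta'$ and $(1-\delta')Z_{X'}\le e^{\eps'}Z_X$. Therefore
\begin{equation}\label{eq:safe}
Q_X(B)\le e^{2\eps'}Q_{X'}(B)+2\delta'.
\end{equation}

{\bf The algorithm}. Let $d(X)$ be the least number of records that must be replaced to make $X$ unsafe. Draw $\zeta$ from the density proportional to $e^{-\eps'|x|}$ on $[-b,b]$, where
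\[
b=\frac1{\eps'}\log\Big(1+\frac{e^{\eps'}-1}{2\delta'}\Big)\le\frac{3\Lambda}\eps.
\]
If $d(X)+\zeta>b+1$, sample from $Q_X$. Otherwise abstain. In applications, abstention is replaced by a fixed output.

{\bf Privacy}. The noise $\zeta$ has mass $\delta'$ on $[b-1,b]$, so the test is $(\eps',\delta')$-DP; this is the truncated Laplace mechanism \cite{geng}. If the test can pass at $X$, then $d(X)\ge2$, so $X$ and all its neighbours are safe. In that case \eqref{eq:safe} lets us replace $Q_X(B)$ by $\min\{1,e^{2\eps'}Q_{X'}(B)\}$ at an additive cost of $2\delta'$. Applying the privacy of the test then gives $(3\eps',3\delta')$-DP. If the test cannot pass at $X$, its privacy alone suffices.

{\bf Accuracy}. Let $X'$ differ from $X$ in at most $t/2$ records. Then $Z_{X'}\ge(e^{\eps't/2}-1)\pi\{\ell_X=0\}$. By \eqref{eq:growth}, $\pi\{\ell_{X'}<t\}\le e^{\eps't/4}\pi\{\ell_X=0\}$, and so $Z_{X'}<\infty$. Moreover,
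\[
\frac{e^{\eps't/2}-1}{e^{\eps't/4}}\ge e^{\eps't/4}-1\ge e^{2\Lambda}-1\ge\frac{2\eps}\delta\ge\frac{e^{\eps'}-1}{\delta'}.
\]
Thus $X'$ is safe, and $d(X)>t/2$. Since $\Lambda\ge\eps/2$, we have $2b+1\le8\Lambda/\eps<t/2$, so the test always passes. Finally, \eqref{eq:select} follows from $Z_X\ge(e^{\eps't}-1)\pi\{\ell_X=0\}$ and $g_X\le(e^{\eps't}-1)e^{-\eps'\ell_X}\1\{\ell_X<t\}$. \qed

\subsection{The reliability of one vote}

\begin{lemma}\label{lem:vote}
Let $0<\gamma\le1$, $\nu>0$, $0\le b<a\le2\nu$ and $a-b\ge\gamma\nu$. Let $D$ be a sum of $L$ independent variables equal to $1,-1,0$ with probabilities $a/L$, $b/L$, $1-(a+b)/L$. Alternatively, let $D$ be the difference of independent $\Poi(a)$ and $\Poi(b)$ variables. There is a universal $c_0>0$ such that, with $q=q(\gamma,\nu)$,
\[
\E e^{-x\sign D}\le e^{-c_0xq}\qquad\text{for }0\le x\le c_0\gamma^2\nu/q.
\]
\end{lemma}

\begin{proof}
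The Poisson case is the limit $L\to\infty$, so consider the first case. Put $\xi=\sign D$ and $g=(a-b)/a$. Reversing all signs shows that $\Pro(D=-j)=(1-g)^j\Pro(D=j)$ for $j\ge1$. Hence
\[
\E\xi=\sum_{j\ge1}\big(1-(1-g)^j\big)\Pro(D=j)\ge\tfrac14\E\min\{1,g|D|\}.
\]
Let $v=\E D^2\ge a$. The centred summands are bounded by $2$, so
\[
\E D^4\le8\big(4v+3v^2+(\E D)^4\big)\le32(v+v^2).
\]
The Paley--Zygmund inequality gives $\Pro(D^2\ge v/2)\ge(1\wedge a)/256$. On this event $|D|\ge\max\{1,\sqrt{a/2}\}$, because $D$ is a nonzero integer. Therefore $\E\xi\gtrsim\min\{1,ga,g\sqrt a\}$, and so $\E\xi\ge c_1q$ for a universal $c_1>0$. Also $\E\xi^2\le4(1\wedge\nu)$.

Let $K=\gamma^2\nu$. If $K\le64$, then $K/q\le64$ and $K(1\wedge\nu)\le64q^2$. For small $c_0$ we thus have $x\le1$ and
\[
\E e^{-x\xi}\le1-c_1xq+4x^2(1\wedge\nu)\le1-c_1xq/2.
\]
If $K>64$, then $q=1$. Chernoff's bound gives $\Pro(D\le0)\le e^{-(\sqrt a-\sqrt b)^2}\le e^{-K/8}$. At $x_0=K/16\ge4$ it follows that $\E e^{-x_0\xi}\le2e^{-x_0}\le e^{-x_0/2}$. Jensen's inequality extends the bound $\E e^{-x\xi}\le e^{-x/2}$ to all $0\le x\le x_0$.
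\end{proof}

\subsection{Proof of Theorem \ref{thm:rank-upper}}

Taking $S'=S$ shows that the loss is nonnegative. Each summand lies in $[-1,1]$ and depends on one record. Proposition \ref{prop:select} therefore gives privacy.

Fix a $k$-subset $S$ with $|S\setminus\mathcal S_k|=s\ge1$, and put
\[
V(S)=\sum_uw_u(s)\sign\big(X_u(\mathcal S_k)-X_u(S)\big).
\]
We have $\mu(\mathcal S_k\setminus S)-\mu(S\setminus\mathcal S_k)\ge s\Delta$. Lemma \ref{lem:vote} thus applies to the $u$th vote with $\gamma=\Delta$ and $\nu=sL_u/n$. For $x=c_0\eps h(s)/H(s)$, the definition of the weights gives
\[
xw_u(s)\le c_0K_u(s)/q_u(s),\qquad\sum_uw_u(s)q_u(s)=J_sH(s)/\eps.
\]
By Chernoff's bound,
\[
\Pro\Big(V(S)\le\frac{c_0J_sH(s)}{2\eps}\Big)\le e^{-c_0^2J_sh(s)/2}.
\]
There are at most $e^{2h(s)}$ sets $S$ for each $s$, and $h(s)\ge\log(en)$. For large $J$, with probability at least $1-n^{-5}/2$, none of these events occurs. In that case
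\[
\ell_X(\mathcal S_k)=0,\qquad\ell_X(S)\ge\frac{c_0JH(s)}{4\eps}\quad\text{whenever }|S\setminus\mathcal S_k|=s\ge1.
\]

If $h(s)>\Lambda$, the last bound is at least $2t$. So $\{\ell_X<2t\}$ contains only $\mathcal S_k$ and sets with $h(s)\le\Lambda$. If $h(1)>\Lambda$, it has one element. Otherwise $e^\Lambda\ge en$, and it has at most $ne^{2\Lambda}\le e^{3\Lambda}$ elements. Since $\eps t/12=3\Lambda$, condition \eqref{eq:growth} holds. By \eqref{eq:select}, the conditional probability of error is at most
\[
\sum_{s:\,h(s)\le\Lambda}e^{2h(s)-c_0Jh(s)/12}\le n^{-5}/2.\qquad\qed
\]

\subsection{Proof of Proposition \ref{prop:test}}

Let $\M$ be the algorithm, and suppose $\eps D<\Lambda/100$. Choose $j\ge1$ with $P^0(\M=j)\le0.1/N$. Let $Q$ be the product law that agrees with $P^0$ on $U$ and with $P^j$ outside $U$.

Couple $P^j$ and $Q$ optimally, record by record. By Markov's inequality, at most $d=\lfloor10D\rfloor$ records differ with probability at least $0.9$. Applying the definition of DP $d$ times gives
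\[
0.9\le0.1+e^{\eps d}Q(\M=j)+\frac\delta\eps(e^{\eps d}-1).
\]
The last term is at most $0.1$, because $\eps d\le\Lambda/10$ and $(1+x)^{1/10}-1\le x/10$. Thus $Q(\M=j)\ge0.7e^{-10\eps D}$. By Cauchy--Schwarz, $Q(\M=j)^2\le e^KP^0(\M=j)$. Together these give $4.9N\le e^{20\eps D+K}$. \qed

\subsection{Proof of Theorem \ref{thm:rank-lower}}

Let $\theta,\theta'\in\Theta$ have entries in $[-1/2,1/2]$. By \eqref{eq:link}, all their winning probabilities lie in $[1/\kappa,1-1/\kappa]$. Averaging over the random pair, the laws of one comparison have $\chi^2$-divergence $O(\|\theta-\theta'\|_2^2/n)$ and total variation distance $O(\|\theta-\theta'\|_1/n)$. For a record of length $L_u$ we obtain
\begin{equation}\label{eq:div}
D_2\lesssim\frac{L_u\|\theta-\theta'\|_2^2}n,\qquad\TV\lesssim\min\Big\{1,\ \frac{L_u\|\theta-\theta'\|_1}n,\ \sqrt{D_2}\Big\}.
\end{equation}

Choose $\Delta'\le\kappa\Delta\le1/2$ with $F(\Delta')=1/2+\Delta$. For each $k$-subset $S$, put
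\begin{equation}\label{eq:hard}
\theta^S_i=\Delta'\big(\1\{i\in S\}-k/n\big).
\end{equation}
Then $\theta^S\in\Theta$, its top-$k$ set is $S$, and its gap $\tau_{(k)}-\tau_{(k+1)}$ equals $\Delta$.

Let $s$ attain the minimum in \eqref{eq:J}, and fix a $k$-subset $S_0$. Take as hypotheses all $\theta^S$ with $|S\setminus S_0|\le s$. Their number satisfies
\[
N+1\ge\sum_{j\le s}\binom{\lceil n/2\rceil}j\ge\max\{2^s,(n/2s)^s\}\ge e^{h(s)/4}.
\]
Let $U=\{u:\eps q_u(s)/H(s)\le K_u(s)/h(s)\}$. By \eqref{eq:div}, the assumptions of Proposition \ref{prop:test} hold with $\eps D=CJH(s)$ and $K=CJh(s)$. If $J$ is small enough, then $\eps D<\Lambda/100$ and $20\eps D+K<h(s)/4\le\log(4N)$. Hence no $(\eps,\delta)$-DP algorithm succeeds with probability $0.9$ under every hypothesis. \qed

\subsection{Proof of Corollary \ref{cor:equal}}

For equal lengths,
\[
\frac mJ=\max_{1\le s\le k}\max\Big\{\frac{n\log(en/s)}{L\Delta^2},\ \frac{H(s)}\eps,\ \frac{nH(s)}{\eps\Delta Ls},\ \frac{H(s)}{\eps\Delta}\sqrt{\frac n{Ls}}\Big\}.
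\]
The first and third entries are largest at $s=1$, where $H(1)\asymp\log n$ because $\delta\le\eps/n$. The second is largest at $s=k$.

For the fourth entry, if $H<h(1)$, then $\max_sH(s)/\sqrt s=H\asymp\sqrt{H\log(en/H)}$. Otherwise choose a real $\sigma\in[1,k]$ with $h(\sigma)=H$. For $s\le\sigma$ we have $h(s)/\sqrt s\lesssim h(\sigma)/\sqrt\sigma$, and for $s\ge\sigma$ we have $H(s)=H$. Testing $s=\lceil\sigma\rceil$ gives
\[
\max_s\frac{H(s)}{\sqrt s}\asymp\frac H{\sqrt\sigma}=\sqrt{H\log(en/\sigma)}\asymp\sqrt{H\log(en/H)}.\qquad\qed
\]

\section{Omitted Proofs in Section \ref{sec:est}}

\subsection{Preliminaries}\label{app:prelim}

{\bf Poisson blocks}. Draw independent $P_1,\dots,P_{4m_0}\sim\Poi(L)$. Block $j$ consists of the first $P_j$ comparisons of $\lceil P_j/L\rceil$ individuals not used before. If the individuals run out, return a fixed output. This requires $\sum_jP_j>16m_0L$, which has probability at most $e^{-4m_0}$.

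The allocation does not depend on the data, and each individual enters at most one block. Privacy for blocks therefore implies privacy for individuals. With an unlimited supply of individuals, the win counts of the blocks would be independent $\Poi(\lambda\mu_i)$ variables. We analyse this ideal model, which differs from the actual one only when the individuals run out.

Through Appendix \ref{app:screen}, $X_u$ denotes the counts of block $u$, and sums over $u$ run over the current batch. The assumption $m\ge Cm^*(\alpha)$ implies that the ratios
\begin{equation}\label{eq:large}
\frac{m_0\lambda\alpha^2}{\log n},\qquad\frac{\eps m_0\alpha\sqrt L}n,\qquad\frac{\eps m_0\lambda\alpha}{\log n},\qquad\frac{\eps m_0}{\min\{n\log(1/\alpha),\Lambda\}}
\end{equation}
all exceed a constant as large as we please. We say that an event is \emph{likely} if increasing the constants makes its failure probability smaller than any prescribed power of $1/(en)$.

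{\bf A loss based on votes}. For each block, the algorithm generates an independent rate-one Poisson process $V_u(x)$, $x\ge0$, and sets $V_u(x)=-1$ for $x<0$. Define
\begin{gather*}
T(A,x)=\sum_u\sign\big(X_u(A)-V_u(\lambda x)\big),\\
\ell^{s,r}(y)=\frac12\max_{|A|\le s}\max\big\{0,\ T(A,y(A)+sr),\ -T(A,y(A)-sr)\big\}.
\end{gather*}
Given the processes $V_u$, this loss changes by at most $1$ when a block is replaced.

\begin{lemma}\label{lem:loss}
Let $s\in[n]$ and $0<\gamma\le1$. With probability at least $1-2\exp(h(s)-cm_0\gamma^2\lambda s)$, the following hold simultaneously for all $y\in\R^n$ and $r>0$:
\begin{align*}
\|y-\mu\|_{(s)}\le r-\gamma\quad&\Longrightarrow\quad\ell^{s,r}(y)=0,\\
\|y-\mu\|_{(s)}\ge r+\gamma\quad&\Longrightarrow\quad\ell^{s,r}(y)\ge cm_0\,q(\gamma,\lambda s).
\end{align*}
\end{lemma}

\begin{proof}
Let $q=q(\gamma,\lambda s)$ and $|A|\le s$. Apply Lemma \ref{lem:vote} with $\nu=\lambda s$, followed by Chernoff's bound. Each of the inequalities
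\[
T(A,\mu(A)-s\gamma)\ge c_0m_0q/2,\qquad T(A,\mu(A)+s\gamma)\le-c_0m_0q/2
\]
then fails with probability at most $\exp(-c_0^2m_0\gamma^2\lambda s/2)$. The first inequality is automatic if $\mu(A)<s\gamma$. Take a union bound over $A$. Both implications follow because $T(A,x)$ is nonincreasing in $x$.
\end{proof}

We also use that at most $\binom{2n+R}R$ vectors $z\in\Z^n$ have $\|z\|_1\le R$, for each integer $R\ge0$.

\subsection{Proof of Proposition \ref{prop:init}}\label{app:init}

We distinguish three cases:
\begin{itemize}
\item[(i)] $n\log(1/\alpha)\le\Lambda$;
\item[(ii)] $n\log(1/\alpha)>\Lambda$ and $\eps m_0\ge C_1n$;
\item[(iii)] $n\log(1/\alpha)>\Lambda$ and $\eps m_0<C_1n$.
\end{itemize}

\subsubsection{Cases (i) and (ii): many individuals}

Set $s_0=n$. In both cases $\eps m_0\ge C_1n$. Use counting measure on the grid $(\alpha\Z)^n\cap[0,1]^n$, which has at most $(2/\alpha)^n$ points, and the loss $\ell=\ell^{n,2\alpha}$. Some grid point $y^*$ has $\|y^*-\mu\|_\infty\le\alpha$.

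For $j\ge0$, let shell $j$ consist of the grid points with
\[
(2+2^j)\alpha\le\|y-\mu\|_{(n)}<(2+2^{j+1})\alpha.
\]
Only shells with $2^j\alpha\le1$ are nonempty. Apply Lemma \ref{lem:loss} with $s=n$ and each such $\gamma=2^j\alpha$. The failure probabilities are summable by \eqref{eq:large}. So it is likely that $\ell(y^*)=0$ and that, for a universal $c_2>0$,
\[
\ell\ge c_2m_0\min\{1,2^j\alpha\sqrt L\}\qquad\text{on shell $j$, for every $j$}.
\]
Every grid point in shell $j$ or closer to $\mu$ has $\|y-y^*\|_1\le9\cdot2^jn\alpha$. There are at most $e^{C(j+1)n}$ such points. Let $j_0$ be the least $j\ge0$ with $2^j\alpha\sqrt L\ge1$. Then $j_0\le1/(\alpha\sqrt L)$.

Run \textsc{Select} with $t=\infty$ in case (i) and with $t=c_2m_0/2$ in case (ii). In case (ii), \eqref{eq:large} gives $t\ge24\Lambda/\eps$. Also, $\{\ell<2t\}$ misses every shell with $j\ge j_0$. It therefore has at most $e^{C(j_0+1)n}\le e^{\eps t/12}$ points, by $\eps m_0\ge C_1n$ and \eqref{eq:large}. Thus \eqref{eq:growth} holds.

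By \eqref{eq:select}, the probability that the output has $\|y-\mu\|_{(n)}\ge3\alpha$ is at most
\[
\sum_{j<j_0}\exp\Big(C(j+1)n-\frac{c_2}3\,2^j\eps m_0\alpha\sqrt L\Big)+\1\{\text{case (i)}\}\,(2/\alpha)^ne^{-c_2\eps m_0/3}.
\]
By \eqref{eq:large}, this is smaller than any prescribed power of $e^{-n}$.

\subsubsection{Case (iii): few individuals}

Put
\[
N=2\Big\lfloor\frac{\eps m_0}{4C_1}\Big\rfloor,\qquad M=\sqrt{n/N}\ge1,\qquad s_0=\lceil N/M\rceil.
\]
By \eqref{eq:large}, $N\ge96\Lambda$ and $N\alpha\sqrt L\ge n$. If $s_0\ge2$, then $n^{1/4}s_0^{3/4}\le2N\le\eps m_0/C_1$, as required.

Choose $N$ of the $m_0$ blocks uniformly without replacement. We use the following form of amplification by subsampling \cite{bbg}: running a $(1,\delta_1)$-DP algorithm on such a sample is $\big(\log(1+(e-1)N/m_0),\ \delta_1N/m_0\big)$-DP. Since $N/m_0\le\eps/2$, it suffices to construct a $(1,\delta/\eps)$-DP algorithm on $N$ blocks. This pair of privacy parameters has the same value of $\Lambda$.

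{\bf Step 1: the noise density}. Let $f_0$ be the density of $U+Z/M$. Here $U$ has density $\frac{15}{16}(1-u^2)^2$ on $[-1,1]$, and $Z$ is an independent standard Laplace variable. Then $|f_0'/f_0|\le M$. The Fisher information of $f_0$ is at most that of $U$, which is $10$.

Let $z\sim f_0$ and $w\in\R$, and put $\xi=\log(f_0(z-w)/f_0(z))$. Then $|\xi|\le M|w|$ and $\E e^\xi=1$. Write $\xi$ as an integral of $f_0'/f_0$ and apply Cauchy--Schwarz. Since $f_0(z+x)\le e^{M|x|}f_0(z)$, this gives $\E\xi^2\le10w^2e^{M|w|}$. Hence for $p=384$,
\begin{equation}\label{eq:renyi}
\E e^{\pm p\xi}-1=\E[e^{\pm p\xi}-1\mp p\xi]\mp p\,\E[e^\xi-1-\xi]\le10p^2w^2e^{(p+1)M|w|}.
\end{equation}
Let $f(z)=\prod_if_0(z_i)$ on $\R^n$, and write $\E_f$ and $\Pro_f$ for integration against $f$.

{\bf Step 2: all half-samples are close}. For $S\subset[N]$ with $|S|=N/2$, put
\[
\widehat\mu_S=\frac2{N\lambda}\sum_{u\in S}X_u,\qquad W_S=\frac{\widehat\mu_S-\mu}{C_2\alpha},
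\]
where $C_2\ge p+1$ is a constant. The coordinates of $W_S$ are independent. The variable $Y=C_2MW_{S,i}$ is a centred Poisson variable multiplied by $Mn/(\alpha NL)$. This multiplier is at most $M/\sqrt L\le1$, because $\sqrt L\ge n/N$. The variance of $Y$ is at most $n^2/(\alpha^2N^2L)\le1$. The Poisson moment generating function then gives $\E Y^2e^{|Y|}\le C$.

For large $C_2$, the right side of \eqref{eq:renyi} at $w=W_{S,i}$ therefore has mean at most $M^{-2}=N/n$. Multiplying over coordinates,
\[
\E\,\E_f\Big(\frac{f(z-W_S)}{f(z)}\Big)^{\pm p}\le e^N.
\]
Define
\[
R(z)=\max_S\max\Big\{\frac{f(z-W_S)}{f(z)},\ \frac{f(z)}{f(z-W_S)}\Big\}.
\]
Summing over $S$ and both signs gives $\E\,\E_fR^p\le2^{N+1}e^N\le e^{3N}$. With probability at least $1-e^{-N}$ over the data, $\E_fR^p\le e^{4N}$. By Jensen's inequality, on that event
\begin{equation}\label{eq:R}
\E_fR\le(\E_fR^2)^{1/2}\le e^{N/96},\qquad\E_fR^{-1}\ge e^{-N/96}.
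\end{equation}

{\bf Step 3: the mechanism}. The candidates are pairs $(y,b)\in\R^n\times(0,\infty)$, and $\pi$ is Lebesgue measure. Say that a half-sample $S$ \emph{accepts} $(y,b)$ if $b\le f\big((y-\widehat\mu_S)/(C_2\alpha)\big)$. Let $\ell(y,b)$ be the least number of blocks that must be deleted so that every set of $N/2$ remaining blocks accepts $(y,b)$.

Replacing a block changes $\ell$ by at most $1$, since that block can be added to the deleted set. Run \textsc{Select} with privacy parameters $(1,\delta/\eps)$ and $t=N/4\ge24\Lambda$, and output the component $y$.

{\bf Step 4: accuracy}. Write $z=(y-\mu)/(C_2\alpha)$. If $b\le f(z)/R(z)$, all half-samples accept, so $\ell=0$. If $\ell<N/2$, some half-sample accepts, so $b\le f(z)R(z)$. By \eqref{eq:R},
\[
\frac{\pi\{\ell<2t\}}{\pi\{\ell=0\}}\le\frac{\E_fR}{\E_fR^{-1}}\le e^{N/48}=e^{t/12}.
\]
So \eqref{eq:growth} holds. By \eqref{eq:select} and Cauchy--Schwarz, the value of $z$ corresponding to the output lies in a set $B$ with probability at most
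\[
\frac{\E_f[R\1_B]}{\E_fR^{-1}}\le e^{N/48}\,\Pro_f(B)^{1/2}.
\]

Take $B=\{z:\sum_i(|z_i|-2)_+>8N/M\}$. Under $f$ we have $M(|z_i|-2)\le|Z|-M$, and therefore $\E_f\exp\big(\frac M2(|z_i|-2)_+\big)\le1+e^{-M}$. Since $ne^{-M}=NM^2e^{-M}\le N$, Markov's inequality gives $\Pro_f(B)\le e^{-3N}$. The output thus avoids $B$ with probability at least $1-e^{-N}$.

Outside $B$ we have $\|z\|_{(s_0)}\le10$, that is, $\|y-\mu\|_{(s_0)}\le10C_2\alpha$. The total failure probability is at most $2e^{-N}$. This is at most $(m\wedge n)^{-5}/4$, because $N\ge96\Lambda\ge96\log(400(m\wedge n))$. \qed

\subsection{Proof of Proposition \ref{prop:sharpen}}\label{app:sharpen}

If $s_0\le s_*$, return $y$. Otherwise, as long as $s_j>s_*$, define $x_j=s_j/n$ and
\begin{gather*}
s_{j+1}=\max\Big\{s_*,\ \Big\lfloor\frac{s_j^{3/2}}{2\sqrt n}\Big\rfloor\Big\},\qquad\eps_j=\frac{\eps x_j^{1/8}}{13},\\
\gamma_j=C_3\Bigg(\sqrt{\frac{\log(en/s_{j+1})}{m_0\lambda}}+\frac{n\,x_j^{1/8}\log(e/x_j)}{\eps m_0\sqrt L}\Bigg),
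\end{gather*}
where $C_3$ is a large universal constant. Let $j_1$ be the first index with $s_{j_1}=s_*$, and put $x_{j_1}=s_*/n$.

{\bf The schedule}. We always have $x_{j+1}\ge x_j^{3/2}/4$, and we have $x_{j+1}\le x_j^{3/2}/2$ unless $j+1=j_1$. Hence, over the indices $j<j_1$, we have $x_j\le2^{-j}$, and $\log(e/x_j)$ grows by a factor of at least $3/2$ at each step. Also $\log(e/x_{j+1})\le3\log(e/x_j)$. It follows that $\sum_j\eps_j\le\eps$ and, by \eqref{eq:large},
\begin{equation}\label{eq:sum}
\sum_{j<j_1}\gamma_j\le CC_3\Bigg(\sqrt{\frac{\log(en)}{m_0\lambda}}+\frac n{\eps m_0\sqrt L}\Bigg)\le\alpha.
\end{equation}

{\bf The rounds}. Let $y^0=y$, let $r_0\asymp\alpha$ be the error bound of Proposition \ref{prop:init}, and put $r_{j+1}=r_j+2\gamma_j$. In round $j$, the candidates are
\[
y^j+r_jz,\qquad z\in\Z^n,\quad\|z\|_1\le2s_j.
\]
There are at most $e^{4h(s_j)}$ of them. Choose $y^{j+1}$ by \textsc{Select} with counting measure, budget $\eps_j$, $t=\infty$, and loss $\ell^{s_{j+1},\,r_j+\gamma_j}$. By composition, the rounds together are $(\eps,0)$-DP.

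The first term of $\gamma_j$ makes it likely that the conclusions of Lemma \ref{lem:loss} hold for all pairs $(s_{j+1},\gamma_j)$. These conclusions are uniform in $y$, so the same batch can serve in every round.

{\bf The induction}. Suppose $\|y^j-\mu\|_{(s_j)}\le r_j$. Fewer than $s_j$ coordinates of $\mu-y^j$ exceed $r_j$, and their sum is at most $s_jr_j$. The same holds for $y^j-\mu$. Round these large coordinates toward zero to multiples of $r_j$, and use them as the correction. This gives a candidate within $r_j$ of $\mu$ in $\ell_\infty$, and that candidate has loss zero.

Every candidate with $\|\cdot-\mu\|_{(s_{j+1})}\ge r_{j+1}$ has loss at least $cm_0q(\gamma_j,\lambda s_{j+1})$. Since $\lambda s_{j+1}\ge\lambda s_*\ge1/2$, this is at least a constant times $m_0\min\{1,\gamma_j\sqrt{\lambda s_{j+1}}\}$. Using $\eps m_0\ge C_1nx_0^{3/4}$ and $\lambda s_{j+1}\ge Lx_j^{3/2}/2$, we find
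\[
\eps_jm_0\ge\frac{C_1}{13}nx_j^{7/8}\ge\frac{C_1}{104}h(s_j),\qquad\eps_jm_0\gamma_j\sqrt{\lambda s_{j+1}}\ge\frac{C_3}{19}h(s_j).
\]
By \eqref{eq:select}, round $j$ fails to give $\|y^{j+1}-\mu\|_{(s_{j+1})}\le r_{j+1}$ with probability at most
\[
\exp\big(4h(s_j)-c(C_1\wedge C_3)h(s_j)\big).
\]
There are at most $n$ rounds, and $h(s_j)\ge\log(en)$. So it is likely that all rounds succeed. By \eqref{eq:sum}, $y'=y^{j_1}$ then satisfies $\|y'-\mu\|_{(s_*)}\le r_0+2\alpha$. \qed

\subsection{Proof of Proposition \ref{prop:screen}}\label{app:screen}

Write $s=s_*\ge2$, so that $\lambda\le1/2$ and $1/2\le\lambda s\le1$. Let $y$ be $y'$ clipped to $[0,1]^n$. Clipping does not increase $\|\cdot-\mu\|_{(s)}$. Hence $\|y-\mu\|_{(s)}\le r$ for a known $r\asymp\alpha$ with $\alpha\le r\le1/2$. We condition on $y$, which is independent of batches 3 and 4.

{\bf Step 1: screening}. Fix $\sigma\in\{1,-1\}$ and put $b_i=\lambda(y_i+2\sigma r)$. For $|B|\le s$ define
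\[
\omega_u(B)=\1\{X_u(B)=0\}\,e^{b(B)},\qquad G(B)=\sigma\sum_u\big(1-\omega_u(B)\big).
\]
Since $|b(B)|\le2$, replacing a block changes $G(B)$ by less than $8$. Draw $B_\sigma$ among the sets of size at most $s$, with probability proportional to $e^{\eps G(B)/32}$. This is $(\eps/2,0)$-DP, so the two draws together are $(\eps,0)$-DP.

If $|B|=s$, then $\sigma(b(B)-\lambda\mu(B))\ge\lambda sr\ge r/2$. Since $\E\omega_u(B)=e^{b(B)-\lambda\mu(B)}$, it follows that $\E G(B)\le-m_0r/4$. If $|B|\le s$, then $\Pro(X_u(B)=0)\ge e^{-1}$. By \eqref{eq:large}, both $m_0r^2$ and $\eps m_0r$ exceed a large multiple of $s\log(n+1)$. Hoeffding's inequality and a union bound over at most $(n+1)^s$ sets make it likely that $G(B)\le-m_0r/8$ whenever $|B|=s$, and that
\begin{equation}\label{eq:screen}
\sum_{|B|=s}e^{\eps G(B)/32}\le1,\qquad\sum_u\omega_u(B)\ge\frac{m_0}{4e^2}\quad\text{for all }|B|\le s.
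\end{equation}

{\bf Step 2: every inaccurate item is found}. Fix $i$ with $\sigma(\mu_i-y_i)\ge3r$. Let $Z_i$ be the sum of $e^{\eps G(B)/32}$ over the sets $B$ with $i\notin B$ and $|B|<s$. Let $\langle\cdot\rangle_i$ denote the corresponding weighted average. The empty set shows that $Z_i\ge1$. For these sets,
\[
G(B\cup\{i\})-G(B)=\sum_u\omega_u(B)\eta_u,\qquad\eta_u=\sigma\big(1-\1\{X_{ui}=0\}e^{b_i}\big).
\]
On the event \eqref{eq:screen}, Jensen's inequality gives
\begin{equation}\label{eq:loo}
\Pro(i\notin B_\sigma\mid X)\le\frac{Z_i+1}{Z_i\big\langle\exp\big(\frac\eps{32}\sum_u\omega_u\eta_u\big)\big\rangle_i}\le2\exp\Big(-\frac\eps{32}\sum_u\langle\omega_u\rangle_i\,\eta_u\Big).
\end{equation}

The coefficients $\langle\omega_u\rangle_i\in[0,e^2]$ depend only on the counts of items other than $i$. They are therefore independent of the $\eta_u$. The $\eta_u$ are independent and bounded, with mean at least $\lambda r/2$ and variance $O(\lambda)$.

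Condition on the counts of the other items, and suppose $\sum_u\langle\omega_u\rangle_i\ge m_0/(4e^2)$, which is the case on \eqref{eq:screen}. Bernstein's inequality gives $\sum_u\langle\omega_u\rangle_i\eta_u\ge cm_0\lambda r$, except with probability $e^{-cm_0\lambda r^2}$. Combine this with \eqref{eq:loo} and \eqref{eq:large}, and take a union bound over $i$ and $\sigma$. It is then likely that $B=B_1\cup B_{-1}$ contains every $i$ with $|y_i-\mu_i|\ge3r$.

{\bf Step 3: re-estimation}. On batch 4, compute
\[
Y_0=\#\{u:X_u(B)=0\},\qquad Y_i=\#\{u:X_u(B)=X_{ui}=1\}\quad(i\in B).
\]
Each block contributes to at most one count. Adding independent Laplace noise of scale $2/\eps$ thus gives $(\eps,0)$-DP counts $\widetilde Y_0$ and $\widetilde Y_i$. Since $\lambda\mu(B)\le2$,
\[
\E Y_0=m_0e^{-\lambda\mu(B)}\ge m_0e^{-2},\qquad\E Y_i=\lambda\mu_i\,\E Y_0.
\]
By Bernstein's inequality and the Laplace tail bound, it is likely that for all $i\in B$,
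\[
|\widetilde Y_0-\E Y_0|\lesssim\sqrt{m_0\log n}+\frac{\log n}\eps,\qquad|\widetilde Y_i-\E Y_i|\lesssim\sqrt{m_0\lambda\log n}+\frac{\log n}\eps.
\]
By \eqref{eq:large}, these errors are at most small multiples of $m_0\alpha$ and $m_0\lambda\alpha$, respectively. Set $\widehat\mu_i=\widetilde Y_i/(\lambda\widetilde Y_0)$ for $i\in B$, and $\widehat\mu_i=y_i$ otherwise. The error is at most $\alpha$ on $B$ and at most $3r$ outside $B$. \qed

\subsection{Proof of Theorem \ref{thm:est-upper}}

Each individual enters at most one batch. Each step is $(\eps,\delta)$-DP for every value of the earlier outputs. Hence the whole algorithm is $(\eps,\delta)$-DP.

By \eqref{eq:range} and \eqref{eq:large}, the individuals run out with probability at most $e^{-4m_0}\le(m\wedge n)^{-5}/4$. Propositions \ref{prop:init}--\ref{prop:screen} now give $\|\widehat\tau-\tau\|_\infty\le\|\widehat\mu-\mu\|_\infty\lesssim\alpha$ with the stated probability. When $s_*=1$, Proposition \ref{prop:sharpen} already gives this bound with $\widehat\mu=y'$.

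For the parametric model, let $\theta,\theta'\in\Theta$ and $d=\theta-\theta'$. After exchanging $\theta$ and $\theta'$ if necessary, some $i$ has $d_i=\|d\|_\infty$. Using \eqref{eq:link} and $\sum_jd_j=0$,
\[
\tau_i(\theta)-\tau_i(\theta')\ge\frac1{\kappa n}\sum_j(d_i-d_j)=\frac{\|d\|_\infty}\kappa.
\]
The projection in line 5 of Algorithm \ref{alg:est} therefore satisfies
\begin{equation}\label{eq:invert}
\|\widehat\theta-\theta\|_\infty\le2\kappa\|\widehat\tau-\tau\|_\infty.
\end{equation}
Replacing $\alpha$ by a small constant multiple of itself changes $m^*(\alpha)$ by at most a constant factor. This completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:finger}}

Let $d=\lfloor n/2\rfloor$ and $\zeta\sim N(0,I_d)$, and let $g$ clip each coordinate to $[-1,1]$. Put
\[
\theta(\zeta)=10\alpha\,\big(g(\zeta),-g(\zeta)\big),
\]
with a zero appended if $n$ is odd. Let $P_\zeta$ be the law of one record under $\theta(\zeta)$. Given $\zeta$, draw the records $Y_1,\dots,Y_m$ from $P_\zeta$. Let $v\in\{-1,1\}^d$ record the signs of the first $d$ coordinates of $\widehat\theta$, with ties broken arbitrarily.

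Set $\eta=C_4m\eps^2/d$, where $C_4$ is a large constant. We choose $c$ after $C_4$, so that $\eta\le1/10$. Suppose, for a contradiction, that $m<cn/(\eps\alpha\sqrt L)$. Define
\[
a_u=\log\frac{P_{\zeta-\eta v}(Y_u)}{P_\zeta(Y_u)},\qquad\xi=\eta\langle v,\zeta\rangle-\frac{\eta^2d}2+\sum_ua_u.
\]
The variable $\xi$ is the logarithm of the ratio of the joint densities of $(\zeta,Y,v)$ at $\zeta-\eta v$ and at $\zeta$. Here we use that the law of $v$ given $Y$ does not depend on $\zeta$. Changing variables in $\zeta$, for fixed $(Y,v)$, gives $\E e^\xi=1$. Hence every event $G$ satisfies
\begin{equation}\label{eq:complete}
\E[\xi\1_G]\le\E[(e^\xi-1)\1_G]\le\Pro(G^c).
\end{equation}

{\bf Step 1: a record independent of $v$}. Fix $\zeta$ and $v$, and let $Y_u\sim P_\zeta$. Then $a_u$ is a sum of $L$ independent terms. Each term is $O(\eta\alpha)$ in absolute value and has mean in $[-C\eta^2\alpha^2,0]$. By our supposition, $\eta\alpha\sqrt L$ is an arbitrarily small multiple of $\eps$ when $c$ is small. Therefore
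\[
-\eps^2\le\E a_u\le0,\qquad\E a_u^2\le2\eps^2,\qquad\Pro\big(|a_u|>(1+x)\eps\big)\le2e^{-x^2/2}.
\]
Put $\delta_0=\min\{\eps^2,1/m\}/400$. Since $m\eps^2\le n$, condition \eqref{eq:range} implies $\delta\le\delta_0$. Define
\[
b=\eps\big(1+\sqrt{2\log(2/\delta_0)}\big),\qquad G_u=\{|a_u|\le b\},\qquad G=\bigcap_uG_u.
\]
For fixed $\zeta$ and $v$, we have $\Pro(G_u^c)\le\delta_0$ and $\E[a_u\1_{G_u}]\ge-\eps^2-\sqrt{2\eps^2\delta_0}\ge-2\eps^2$.

{\bf Step 2: using privacy}. Let $\widetilde v$ be the output when $Y_u$ is replaced, in the input to the estimator, by an independent copy. Given $\zeta$, the record $Y_u$ is independent of $\widetilde v$ and of the other records. Privacy gives $\Pro(G_u^c)\le e^\eps\delta_0+\delta\le4\delta_0$ for the actual output $v$. Thus
\begin{equation}\label{eq:G}
\Pro(G^c)\le\min\{m\eps^2,1\}/100.
\end{equation}

Regard $\phi=a_u\1_G$ as a function of $(\zeta,Y,v)$. It is bounded by $b$. Applying privacy to its positive and negative parts gives
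\[
\E\phi(\zeta,Y,v)\ge\E\phi(\zeta,Y,\widetilde v)-(e^\eps-1)\,\E|\phi(\zeta,Y,\widetilde v)|-2\delta b.
\]
When evaluated at $\widetilde v$, the events $G_{u'}$ with $u'\ne u$ do not involve $Y_u$. By Step 1, the first expectation on the right is at least $-2\eps^2$, and the second is at most $\sqrt2\,\eps$. Also $\delta b\lesssim\eps\sqrt{\delta_0}\le\eps^2$. Hence
\begin{equation}\label{eq:sound}
\E[a_u\1_G]\ge-C\eps^2
\end{equation}
for a universal constant $C$.

{\bf Step 3: using accuracy}. If $\|\widehat\theta-\theta\|_\infty\le\alpha$ and $|\zeta_i|>0.1$, then $v_i=\sign\zeta_i$. The probability that accuracy fails or $G$ fails is at most $0.11$. By Cauchy--Schwarz,
\[
\E[v_i\zeta_i\1_G]\ge\E|\zeta_i|-2\,\E\big[|\zeta_i|\1\{|\zeta_i|\le0.1\}\big]-2\sqrt{0.11}\ge0.797-0.016-0.664>0.1.
\]
Together with \eqref{eq:sound} and $\eta\le1/10$, this gives
\[
\E[\xi\1_G]\ge\frac{\eta d}{10}-\frac{\eta^2d}2-Cm\eps^2\ge\Big(\frac{C_4}{20}-C\Big)m\eps^2.
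\]
For large $C_4$, this contradicts \eqref{eq:complete} and \eqref{eq:G}. \qed

\subsection{Proof of Theorem \ref{thm:est-lower}}

By \eqref{eq:invert}, it suffices to treat $\theta$. Suppose that an $(\eps,\delta)$-DP estimator has error at most $\alpha$ with probability at least $0.9$ throughout $\Theta$. We show that $m$ is at least a constant times each term of \eqref{eq:mstar}.

{\bf The first term}. The estimator identifies the best item in the family \eqref{eq:hard} with $k=1$ and $\Delta'=3\alpha$, for which $\Delta\asymp\alpha$. The proof of Theorem \ref{thm:rank-lower} shows that $J_1\gtrsim1$. Hence
\begin{equation}\label{eq:k1}
m\gtrsim\frac{n\log n}{L\alpha^2},\qquad m\gtrsim\frac{n\,(\Lambda\wedge\log n)}{\eps\alpha L}.
\end{equation}

{\bf The second term}. If $m\eps^2\le cn$, use Proposition \ref{prop:finger}. Otherwise multiply $m\eps^2>cn$ by the first inequality in \eqref{eq:k1}. In both cases $m\gtrsim n/(\eps\alpha\sqrt L)$.

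{\bf The third term}. If $\Lambda\ge\frac14\log n$, use the second inequality in \eqref{eq:k1}. Otherwise \eqref{eq:range} gives $m\wedge n\le e^\Lambda<n^{1/4}$, so $m<n^{1/4}$. The bound for the second term then forces $\sqrt L\gtrsim n^{3/4}\gtrsim\log n$. In this case the second term dominates the third.

{\bf The fourth term}. Take the hypotheses $\theta=(\vartheta,-\vartheta)$ with $\vartheta\in(3\alpha\Z\cap[0,1/2])^{\lfloor n/2\rfloor}$, appending a zero if $n$ is odd. There are at least $(6\alpha)^{-\lfloor n/2\rfloor}$ of them. They are $3\alpha$-separated, so the estimator identifies each with probability at least $0.9$. Proposition \ref{prop:test}, with $U=[m]$, $D=m$ and $K=0$, gives $m\eps\gtrsim\min\{n\log(1/\alpha),\Lambda\}$. \qed

\end{document}
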